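# Exact phase boundaries, fragmentation and energy gap of dipolar bosons in a triple-well circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the ground state of $N$ bosons with in-plane dipoles in an equilateral triple well, with tunneling $J$, on-site repulsion $U$ and dipolar strength $U_d$. We classify the mean-field minimizers for all couplings and polarization angles and obtain the symmetry-breaking line in closed form. We prove that these minimizers describe the many-body ground state whenever $N\gg1$ and $NJ\gg U+U_d$. At fixed couplings and $N\to\infty$, the condensate fragments if and only if $U<U_d$ and the dipoles are perpendicular to a side of the triangle. The natural occupations then tend to $3/4$ and $1/4$, and the energy gap closes faster than exponentially, with an explicit $N^{3/4}$ term in its logarithm. We also solve the atomic limit for every $N$, finding a Mott boundary that grows linearly with $N$. Finally, we show that entanglement survives arbitrary on-site repulsion at every angle and every fractional filling.

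## I. Introduction

Atomtronics uses ultracold atoms in shaped potentials as circuit elements [1]. Three wells on a ring form the smallest closed circuit. With dipolar atoms the polarization direction becomes a control parameter, which can be used, for instance, to drive currents [2].

Lahaye, Pfau and Santos showed that dipolar interactions produce new ground states in three aligned wells [3]. On a ring with dipoles normal to the plane, they only shift the on-site interaction [4]. Gallemí *et al.* treated dipoles parallel and perpendicular to a side of the ring [5]. They obtained the zero-tunneling boundaries for these orientations and found cat-like states numerically. One transition, at attractive $U$, was later studied by finite-size scaling [6]. Trimers are also known to fragment when the hopping is frustrated or density dependent [7,8].

The closest work is that of Rovirola *et al.* [9], who diagonalized the ring for arbitrary in-plane angle $\theta$. By equating the energies of two Fock states, they placed the change from the dipolar to the Mott-like regime at $U_c=U_d(9\cos^2\theta-5)$ for even $N$. For $N=4$ and $5$ they found particular angles at which entanglement persists as $U$ grows. They also observed a closing gap and a condensed fraction of about $0.76$, and left open whether the system fragments at large $N$.

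Here we replace these findings by results proved for all angles. The main one is the phase diagram at finite tunneling, Eqs. (19), (27) and (29), which settles the fragmentation question. It rests on a stability inequality that is uniform in the couplings. In the atomic limit we show that, for $N\geq6$, $U_c$ is a crossing of excited states, and we give the two true boundaries, Eqs. (22) and (23). We extend the persistence of entanglement to all angles and fractional fillings, Eq. (31), and determine how the gap closes, Eq. (33).

Section II reduces the Hamiltonian to an on-site form. Section III obtains the occupations and phase boundaries. Section IV treats fragmentation and entanglement, and Section V the energy gap. Section VI concludes.

## II. Dipolar Bose-Hubbard Hamiltonian

The system is described by

$$
H=-JT+\frac U2\sum_i n_i(n_i-1)+\sum_{i<j}V_{ij}n_in_j,\qquad T=\sum_{i\ne j}a_i^\dagger a_j, \tag{1}
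$$

with $V_{ij}=U_d(1-3\cos^2\theta_{ij})$, $U\ge0$, $U_d>0$ and $N\ge3$. Each pair is counted once, as in Ref. [5] and in the atomic-limit calculation of Ref. [9]. The angles, in degrees, are $\theta_{12}=\theta$, $\theta_{13}=\theta-60$ and $\theta_{23}=\theta+60$.

The changes $\theta\to-\theta$ and $\theta\to\theta+60$ only relabel the sites, so we take $0\le\theta\le30$. Then $\sum_{i<j}V_{ij}=-\frac32U_d$ and

$$
-2U_d\le V_{12}\le-\tfrac54U_d\le V_{13}\le\tfrac14U_d\le V_{23}\le U_d. \tag{2}
$$

We drop additive constants throughout. At fixed $N$ the interaction equals $-\sum_{i<j}(U-V_{ij})n_in_j$ [3]. Let $y_k=N/2-n_k$, and let $i,j,k$ be distinct. The identity

$$
y_i^2+y_j^2-y_k^2=N^2/4-2n_in_j \tag{3}
$$

gives $H=-JT+W$, with a purely on-site interaction

$$
W=\frac12\sum_kU_ky_k^2,\qquad U_k=U+\tfrac32U_d+2V_{ij}. \tag{4}
$$

These couplings obey $U_1\ge U_2\ge U_3$, $U_1+U_2>0$ and $\sum_kU_k\ge\frac32U_d$. We have $U_2=U_3$ only at $\theta=30$, where the system is mirror symmetric under $2\leftrightarrow3$. The smallest coupling is

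$$
U_3=U-U_e\ge-\tfrac52U_d,\qquad U_e=U_d\left(6\cos^2\theta-\tfrac72\right). \tag{5}
$$

Eliminating $y_3^2$ with Eq. (3) gives a second form,

$$
W=\tfrac12(U_1+U_3)y_1^2+\tfrac12(U_2-U_3)y_2^2-U_3n_2n_3. \tag{6}
$$

If $R_{ij}$ exchanges two entries of $n=(n_1,n_2,n_3)$, then

$$
W(R_{ij}n)-W(n)=\tfrac12(U_i-U_j)(n_i-n_j)\,n_k. \tag{7}
$$

Sorting the occupations into $n_1\ge n_2\ge n_3$ therefore never raises $W$.

## III. Ground state

We call two Fock states linked if they differ by one hop, and write $t_{nn'}=\langle n'|T|n\rangle$. For $J>0$, the Perron-Frobenius theorem gives a unique ground state $\Psi=\sum_nC_n|n\rangle$, with $C_n>0$ and

$$
[W(n)-E_0]\,C_n=J\sum_{n'}t_{nn'}C_{n'}. \tag{8}
$$

### A. Average occupation

We first apply a two-point rearrangement [10]. Fix $i<j$. In each pair $\{n,R_{ij}n\}$, assign the larger amplitude to the state with $n_i>n_j$. By Eq. (7), $\langle W\rangle$ does not increase.

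Nor does $\langle T\rangle$ decrease. A link that reverses the sign of $n_i-n_j$ joins $n$ to $R_{ij}n$, and its contribution is unchanged. Any other link and its image together contribute most when their amplitudes are ordered alike. Uniqueness of $\Psi$ then implies

$$
C_n\ge C_{R_{ij}n}\qquad(i<j,\ n_i\ge n_j). \tag{9}
$$

In particular, $\langle n_1\rangle\ge\langle n_2\rangle\ge\langle n_3\rangle$ for all $N$ and $J>0$.

Section IV will show that at large $N$ the occupations follow from the functional

$$
\mathcal E(\phi)=-\sum_{i\ne j}\phi_i\phi_j+\frac12\sum_kg_k\left(\phi_k^2-\tfrac12\right)^2,\qquad g_k=\frac{NU_k}{J}, \tag{10}
$$

on unit vectors with $\phi_k\ge0$. The difficulty is that the interaction is not convex in the densities when $U<U_d$.

Let $\psi$ be a minimizer with $\psi_1\ge\psi_2\ge\psi_3$. All its entries are positive, since a small amplitude on an empty site gains hopping energy at first order. With $\sigma=\sum_k\psi_k$, stationarity means that

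$$
\sigma/\psi_k+g_k\left(\tfrac12-\psi_k^2\right)=\Lambda \tag{11}
$$

is independent of $k$. Put $\delta_k=\phi_k^2-\psi_k^2$ and $\omega_{ij}=\phi_i\psi_j-\phi_j\psi_i$. Equation (11) gives the exact expansion

$$
\mathcal E(\phi)-\mathcal E(\psi)=Q+\frac12\sum_kg_k\delta_k^2,\qquad Q=\sum_{i<j}\frac{\omega_{ij}^2}{\psi_i\psi_j}. \tag{12}
$$

Here $Q\ge2\sum_{i<j}\omega_{ij}^2=2[1-(\phi\cdot\psi)^2]$. Also $\delta_k=\sum_{j\ne k}\omega_{kj}(\phi_k\psi_j+\phi_j\psi_k)$, where the vector in parentheses has norm at most one. Hence $\delta_k^2\le\sum_{j\ne k}\omega_{kj}^2$, and

$$
|\phi-\psi|^2\le Q,\qquad \sum_k\delta_k^2\le Q,\qquad \delta_3^2\le\psi_1\psi_3Q. \tag{13}
$$

Three cases cover all couplings.

(i) If $g_3\ge-1$, the difference (12) is at least $Q/2$.

(ii) If $g_1+g_3<0$, then $U_2>\frac32U_d\ge\frac35|U_3|$. Since $\delta_1^2+\delta_2^2\ge\delta_3^2/2$, we have $\sum_kg_k\delta_k^2\ge-\frac7{10}|g_3|\delta_3^2$. Equation (11) for $k=2$ gives $\Lambda\ge\sigma/\psi_2$. We insert this in the equation for $k=3$ and write $A=\psi_1/\psi_2\geq1$ and $r=\psi_3/\psi_2\leq1$:

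$$
\tfrac12|g_3|\psi_1\psi_3\le\frac{A(A+1+r)(1-r)}{A^2+1-r^2}\le1+\frac{A-1}{A^2}\le\frac54 .
$$

The difference (12) is then at least $(1-\frac7{10}\cdot\frac54)Q=Q/8$.

(iii) If $g_3<-1$ and $g_1+g_3\ge0$, a change of variables restores convexity. For $\phi_2\ge\phi_3$, let $x=\phi_2^2+\phi_3^2$ and $v=2\phi_2\phi_3$, so that $0\le v\le x\le1$. By Eq. (6),

$$
\mathcal E=-v-2\sqrt{(1-x)(x+v)}-\frac{g_3}4v^2+\frac{g_1+g_3}2\left(x-\tfrac12\right)^2+\frac{g_2-g_3}2Y^2, \tag{14}
$$

where $Y=\frac12-\phi_2^2=\frac12\big(1-x-\sqrt{x^2-v^2}\big)$ is convex.

Replacing $Y^2$ by $\max(Y,0)^2$ gives a convex function $\tilde{\mathcal E}\le\mathcal E$. The two agree near $\psi$, because $\psi_2^2<\frac12$. Thus $\psi$ is a local, and hence a global, minimizer of $\tilde{\mathcal E}$. Along the segment from $\psi$ to $\phi$, with increments $(\delta x,\delta v)$, the second derivative of $\tilde{\mathcal E}$ is at least

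$$
\tfrac12[(1+v)\delta x+(1-x)\delta v]^2+\tfrac12\delta v^2\ge\tfrac14\max(\delta x^2,\delta v^2).
$$

It follows that $\mathcal E(\phi)-\mathcal E(\psi)\ge\frac18\max(\delta x^2,\delta v^2)$. From $\phi_1=\sqrt{1-x}$ and $\phi_2\pm\phi_3=\sqrt{x\pm v}$ we also have $|\phi-\psi|^2\le2\max(|\delta x|,|\delta v|)$.

Since $|\phi-\psi|^2\le2$, all three cases give the stability inequality

$$
\mathcal E(\phi)-\mathcal E(\psi)\ge\tfrac1{32}|\phi-\psi|^4\qquad(\phi_2\ge\phi_3). \tag{15}
$$

The remaining vectors are related to their mirror images $\bar\phi=R_{23}\phi$ by

$$
\mathcal E(\phi)=\mathcal E(\bar\phi)+\tfrac12(g_2-g_3)\,\phi_1^2(\phi_3^2-\phi_2^2). \tag{16}
$$

For $\theta<30$ the minimizer is therefore unique. At $\theta=30$ the only minimizers are $\psi$ and $\bar\psi$. Being the unique sorted minimizer, $\psi$ depends continuously on all parameters.

### B. Symmetry breaking

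It remains to decide when $\psi\ne\bar\psi$ at $\theta=30$. At this angle we write

$$
\gamma=-U_3=U_d-U,\qquad G=U_1+U_3=2U+\tfrac52U_d .
$$

For $\gamma\le0$, case (i) gives a unique and hence symmetric minimizer.

For $\gamma>0$, Eq. (14) is convex and the symmetric states form the edge $v=x$. Parametrizing this edge by $x=1/(1+2\tau^2)$ with $\tau>0$, we find

$$
\partial_v\mathcal E=\frac{N\gamma}{2J(1+2\tau^2)}-1-\tau,\qquad
\partial_x\mathcal E=\frac1\tau-\tau-\frac{NG}{2J}\,\frac{2\tau^2-1}{1+2\tau^2}. \tag{17}
$$

Both decrease strictly with $\tau$. The best symmetric state lies at the zero $\tau_*$ of their sum. By convexity, it is the global minimizer exactly when $\partial_v\mathcal E(\tau_*)\le0$.

Let $\tau_c$ be the unique root in $(1/\sqrt2,1)$ of

$$
(4U+5U_d)\,\tau_c(2\tau_c^2-1)=2(U_d-U)(1-\tau_c). \tag{18}
$$

At $\tau_c$, Eq. (17) gives $\partial_x\mathcal E=-(\tau_c^{-1}-1)\,\partial_v\mathcal E$, so the two derivatives have opposite signs or both vanish. Because both are decreasing, $\partial_v\mathcal E$ has the same sign at $\tau_*$ as at $\tau_c$. The mirror symmetry is therefore broken if and only if $U<U_d$ and

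$$
\frac{N(U_d-U)}{J}>2(1+\tau_c)(1+2\tau_c^2). \tag{19}
$$

The right side varies only from $4+2\sqrt2\approx6.83$ at $U\to U_d$ to about $7.47$ at $U=0$. The transition is continuous and lies near $U=U_d-7J/N$.

### C. Atomic limit

Let $J=0$. For $U<U_e$ we rewrite Eq. (6) as

$$
W=\tfrac12(U_1+U_2)y_1^2+\tfrac12(U_2-U_3)(n_1-n_2)n_3+|U_3|n_2n_3. \tag{20}
$$

On sorted states every term is nonnegative, and the only minimizer is $|\lceil N/2\rceil,\lfloor N/2\rfloor,0\rangle$. By Eq. (4), the ground states are those of its permutations whose empty site has the smallest $U_k$.

For $U\ge U_e$, adding the $j$th atom to site $k$ changes Eq. (4) by

$$
\mu_k(j)=U_k\left(j-\frac{N+1}2\right),\qquad j=1,\dots,N. \tag{21}
$$

These levels are nondecreasing in $j$, so the ground states are exactly those that fill the $N$ lowest levels. This completes the solution for all $N$, $U$ and $\theta$.

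Site 3 can stay empty as long as $\mu_3(1)$ is not below the $N$th level of the other two sites. That level is $0$ for odd $N$ and $-U_2/2$ for even $N$. The dipolar regime thus ends at

$$
U_D=U_e\quad(N\text{ odd}),\qquad U_D=U_e+\frac{3\sqrt3\,U_d\sin(60-2\theta)}{N-2}\quad(N\text{ even}). \tag{22}
$$

For $N=3\nu$, the Mott state $|\nu,\nu,\nu\rangle$ is the unique ground state exactly when $\max_k\mu_k(\nu)<\min_k\mu_k(\nu+1)$. This reads $(\nu+1)U_3>(\nu-1)U_1$, or $U>U_M$ with

$$
U_M=U_d\left[6\cos^2\theta-\frac72+\frac{\sqrt3}2(N-3)\sin(60+2\theta)\right]. \tag{23}
$$

For $N=3$ the two boundaries coincide and agree with Ref. [9]. For $N\ge6$ we have $U_D<U_M$, so the two Fock states compared there cross while both are excited. For example, $N=6$ and $\theta=0$ give $U_D=\frac{29}8U_d$ and $U_M=\frac{19}4U_d$. At $U_c=4U_d$, the state $|3,2,1\rangle$ lies $\frac34U_d$ below both $|3,3,0\rangle$ and $|2,2,2\rangle$.

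As $N\to\infty$, $U_D$ tends to $U_e$, whose values at $\theta=0$ and $30$ were found in Ref. [5]. The Mott boundary $U_M$ instead diverges linearly.

## IV. Entanglement properties

From now on $J>0$. The one-body density matrix $\rho_{ij}=\langle a_i^\dagger a_j\rangle/N$ has eigenvalues $p_1\ge p_2\ge p_3$. The condensate is fragmented if $p_2$ stays positive as $N\to\infty$ [11]. The entanglement entropy $S_i$ of site $i$ equals the Shannon entropy of $n_i$, because $N$ is fixed.

### A. Condensed fraction

General mean-field theorems describe $\rho$ by a mixture of minimizers when $N\to\infty$ at fixed $g_k$ [12]. At fixed $J$, $U$ and $U_d$, however, the $g_k$ grow with $N$. We therefore derive a uniform estimate. In this subsection all constants in $O(\cdot)$ are independent of every parameter.

Let $\phi^n_k=\sqrt{n_k/N}$. For any normalized real amplitudes, define $\mathcal D=N^{-1}\sum_{\rm links}t_{nn'}(C_n-C_{n'})^2$. We use $2C_nC_{n'}=C_n^2+C_{n'}^2-(C_n-C_{n'})^2$ and $\sqrt{n_i(n_j+1)}=\sqrt{n_in_j}+O(\sqrt N)$ to obtain

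$$
\begin{aligned}
\rho_{ij}&=\sum_nC_n^2\,\phi_i^n\phi_j^n+O(\mathcal D+N^{-1/2}),\\
\frac{\langle H\rangle}{NJ}&=\sum_nC_n^2\,\mathcal E(\phi^n)+\mathcal D+O(N^{-1/2}).
\end{aligned} \tag{24}
$$

The relevant small parameters are

$$
\xi=\frac{U+U_d}{NJ},\qquad \epsilon=\xi^{1/2}+N^{-2/5}, \tag{25}
$$

and we may assume $\xi\le1$.

We bound $E_0$ with a trial state that is a product of profiles in $n_2$ and $n_3$. Fix an integer $L\ge1$. For $k=2,3$, if $N\psi_k^2\ge L$, let $n_k$ range over the $L$ largest integers not exceeding $N\psi_k^2$, with a half-sine profile. Otherwise freeze $n_k=0$. On the support, $\delta_2$ and $\delta_3$ lie in $[-L/N,0]$.

By Eq. (11), the first-order change of the interaction is $\sigma\sum_{k=2,3}(\psi_k^{-1}-\psi_1^{-1})\delta_k\le0$. The second-order change is $O(\xi L^2)$, and the hopping part of $\mathcal E$ changes by $O(\sqrt{L/N})$. Links that change a frozen occupation have $t_{nn'}\le\sqrt N$, so $\mathcal D=O(L^{-2}+N^{-1/2})$.

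Choosing $L=\lceil\min(\xi^{-1/4},N^{1/5})\rceil$ makes all these errors $O(\epsilon)$. By Eq. (24), the true ground state satisfies

$$
\sum_nC_n^2\,[\mathcal E(\phi^n)-\mathcal E(\psi)]+\mathcal D=O(\epsilon). \tag{26}
$$

Now measure the distance of $\phi^n$ from $\psi$ when $n_2\geq n_3$, and from $\bar\psi$ when $n_2\leq n_3$. Equations (15), (16) and Jensen's inequality show that its mean is $O(\epsilon^{1/4})$. Therefore

$$
\rho=w\,\psi\psi^{\mathsf T}+(1-w)\,\bar\psi\bar\psi^{\mathsf T}+O(\epsilon^{1/4}), \tag{27}
$$

where $w=\mathrm{Prob}(n_2>n_3)+\frac12\mathrm{Prob}(n_2=n_3)$. At $\theta=30$, symmetry gives $w=\frac12$.

For $\theta<30$ the second branch can be dropped. Consider $\phi_3>\phi_2$. If $|\bar\phi-\psi|>\frac14$, the excess energy is bounded below by a constant. Otherwise $\phi_1>0.3$, and Eq. (16) controls $|\phi-\bar\phi|^4\le4(\phi_3^2-\phi_2^2)$. Thus Eq. (27) also holds with $w=1$ and with $\epsilon$ replaced by $\epsilon\,[1+(g_2-g_3)^{-1}]$.

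Testing Eq. (27) on $\psi+\bar\psi$ and using $\psi_2^2<\frac12$, we find for all angles and couplings

$$
p_1\ge1-\tfrac12(\psi_2-\psi_3)^2-O(\epsilon^{1/4})\ge\tfrac34-O(\epsilon^{1/4}),\qquad p_3=O(\epsilon^{1/4}). \tag{28}
$$

At $\theta=30$ the first inequality is an equality up to the stated error. Some restriction on $\xi$ is necessary, since the Mott state has $p_1=\frac13$.

In the limit $N\to\infty$ at fixed $g_k$, the condensate therefore fragments exactly when $\theta=30$ and Eq. (19) holds. If instead the couplings are fixed, with $\theta=30$ and $U<U_d$, Eq. (14) forces $x\to\frac12$ and $v\to0$. For fixed $J$, $U$, $U_d$ and $\theta$ we conclude that

$$
\lim_{N\to\infty}(p_1,p_2,p_3)=
\begin{cases}
(\frac34,\frac14,0),&\theta\equiv30\ (\mathrm{mod}\ 60)\text{ and }U<U_d,\\[2pt]
(1,0,0),&\text{otherwise.}
\end{cases} \tag{29}
$$

The constant $\frac34$ in Eq. (28) is thus optimal. The value $p_1\simeq0.76$ of Ref. [9] lies close to this limit, in which all the remaining atoms occupy a single second orbital.

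### B. Entanglement at fractional filling

Let $N$ not be a multiple of three. Let $n$ be a most probable Fock state, chosen sorted by Eq. (9), and write $C_n^2=1/(1+z^2)$. Any two occupations determine the Fock state, so subadditivity of the Shannon entropy gives $S_i+S_j\ge\ln(1+z^2)$ for $i\ne j$. We need a lower bound on $z$.

The largest hopping element out of $n$ is $t=\sqrt{n_1(n_2+1)}$. Equation (8) and the Cauchy-Schwarz inequality give $\kappa\equiv W(n)-E_0\le\sqrt6\,Jtz$. Applied at the state $n'$ reached by a hop $i\to j$, Eq. (8) gives

$$
Jt_{nn'}\le z\,(\kappa+\delta W_{i\to j}),\qquad
\delta W_{i\to j}=(V_{jk}-V_{ik})n_k-(U-V_{ij})(n_i-n_j-1). \tag{30}
$$

Since the occupations are not all equal, three cases arise. Each uses Eq. (2).

(i) If $n_1>n_2$, the hop $1\to2$ has $t_{nn'}=t$ and $\delta W\le\frac94U_dt$.

(ii) If $n_1=n_2=n_3+1$, the hop $2\to3$ has $t_{nn'}=n_1\ge t/\sqrt2$ and $\delta W\le\frac94U_dn_1$.

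(iii) If $n_1=n_2\ge n_3+2$, positivity of $\kappa+\delta W_{2\to3}$ requires $U-V_{23}\le\kappa+\frac94U_dt$. The hop $2\to1$ then has $t_{nn'}=t\ge\sqrt6$ and $\delta W\le U-V_{12}\le\kappa+\frac72U_dt$.

In every case $1\le2\sqrt6\,z^2+\frac72(U_d/J)z$. Hence $z\geq 4J/(9J+14U_d)$, and

$$
S_i+S_j\ge\ln\left[1+\left(\frac{4J}{9J+14U_d}\right)^2\right]\qquad(i\ne j). \tag{31}
$$

The bound is independent of $U$, $\theta$ and $N$. At integer filling no such bound exists, because $\Psi$ tends to the Mott state as $U\to\infty$. The bound is small for $J\ll U_d$. This is unavoidable for a bound valid at all angles, since the atomic-limit ground state can be a single Fock state.

## V. Energy spectrum

The gap $\Delta=E_1-E_0$ is positive for all finite $N$ and $J>0$. We now study it at $\theta=30$, where Ref. [9] found it to vanish numerically. With $M=N/2$ and $b=n_1-M$, Eq. (6) becomes

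$$
W=\tfrac12Gb^2+\gamma\,n_2n_3 .
$$

### A. Contact-dominated regime

Let $U\ge U_d$, so that $\gamma\le0$. Write $d=n_2-n_3$ and $u(n)=C_n\sqrt{n_1!\,n_2!\,n_3!}$. In these variables $Tu=\sum_{i\ne j}n_iu_{ij}$, where $u_{ij}$ is the value of $u$ after a hop $i\to j$.

Consider the cone of nonnegative, mirror-even functions that are nonincreasing in $|d|$ at fixed $n_1$. Multiplication by $e^{-\beta W}$ preserves this cone for $\beta>0$.

To treat $T$, set $D(m)=u(m+\mathbf e_3)-u(m+\mathbf e_2)$ on configurations $m$ of $N-1$ atoms, where $\mathbf e_i$ adds an atom to site $i$. The function $D$ is mirror odd, and the monotonicity of $u$ means that $D\ge0$ for $m_2>m_3$. Under $u\to(T+N)u$ we have $D\to TD+(N-1)D$. For $m_2>m_3$, the only negative term in $TD$ is $-m_2D(m)$, which occurs when $m_2=m_3+1$. Thus $T+N$ preserves the cone. By the Trotter formula so does $e^{-\beta H}$, and letting $\beta\to\infty$ places the ground state in the cone.

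For $d\ge1$ we then have $u_{23}\ge u\ge u_{32}$, $u_{21}\ge u_{31}$ and $u_{13}\ge u_{12}$. Consequently

$$
(H-E_0)(du)=J\,[\,2n_2u_{23}-2n_3u_{32}+n_2u_{21}-n_3u_{31}+n_1(u_{13}-u_{12})\,]\ge2J\,du .
$$

In the mirror-odd sector, represented on $d>0$, the off-diagonal elements of $H$ are nonpositive. The lowest odd state can therefore be chosen nonnegative there. Taking its scalar product with the last inequality yields

$$
E_{\rm odd}-E_0\ge2J\qquad(U\ge U_d,\ \text{all }N). \tag{32}
$$

The constant is optimal. For even $N$ and $U=U_d\to\infty$, $n_1$ freezes and sites 2 and 3 form a noninteracting double well with gap $2J$.

### B. Dipole-dominated regime

For fixed couplings with $U<U_d$, we show that as $N\to\infty$

$$
\ln\frac\Delta J=-\frac N2\ln\frac{N(U_d-U)}{2eJ}+4\left[\frac{2J(U_d-U)}{(4U+5U_d)^2}\right]^{1/4}N^{3/4}+O(N^{2/3}\ln N). \tag{33}
$$

The first term is the usual high-order amplitude for moving $N/2$ atoms from site 2 to site 3. The second arises because the system first moves some atoms into site 1, so that fewer have to cross.

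We set $J=1$, $s=n_2+n_3$ and $b_0=(4\gamma M^3/G^2)^{1/4}$. Constants may now depend on $G$ and $\gamma$. The two explicit terms of Eq. (33) equal $\ln B$, with $B=(\gamma M/e)^{-M}e^{4b_0}$.

Both $E_0$ and $E_1$ are $O(N)$, since $\|T\|\le2N$, $W\geq0$, and two Fock states have $W=O(1)$. For any real function $h$ on the Fock states, Eq. (8) gives

$$
\langle h\Psi|H-E_0|h\Psi\rangle=\sum_{\rm links}t_{nn'}C_nC_{n'}(h_n-h_{n'})^2. \tag{34}
$$

*Lower bound.* We use a path argument of the kind developed for Markov chains [13]. Write a real normalized first excited state as $h\Psi$. Let $n^+$ and $n^-$ locate its positive maximum and negative minimum. There are at most $(N+1)^2$ Fock states, so $h_{n^+}-h_{n^-}\ge1/(N+1)$.

At $n^\pm$, and at the maximum of $C_n$, the eigenvalue equation forces $W=O(N)$. These points therefore lie in two mirror-image rectangles, given by $|b|=O(\sqrt N)$ and $\min(n_2,n_3)=O(1)$.

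For a large enough constant $c$, Eq. (8) implies

$$
\frac{C_{n'}}{C_n}\ge \frac{t_{nn'}}{W(n')+cN}, \tag{35}
$$

where the right side is at most one. Starting from the maximum of $C_n$ and using mirror symmetry, we obtain $C_n\ge e^{-O(\sqrt N\ln N)}$ on both rectangles.

We join the rectangles as follows. Start from $|\lceil M\rceil,\lfloor M\rfloor,0\rangle$ and move $\ell=\lfloor b_0\rfloor$ atoms from site 2 to site 1. Then, with $s=\lfloor M\rfloor-\ell$, move atoms from site 2 to site 3 until $d\le1$. Complete the path by its mirror image. At the $j$th step of the first and second stage, the factors in Eq. (35) are at least

$$
\frac{2M}{Gj^2}\,\frac{1-O(N^{-1/2})}{1+O(N/j^2)}
\qquad\text{and}\qquad
\frac{1}{\gamma\sqrt{j(s-j+1)}\,[1+O(\sqrt N/j)]}.
$$

Multiplying them and using Stirling's formula, we find along the whole path

$$
C_n^2\ge e^{-O(\sqrt N\ln N)}\,\frac{(2M/G)^{2\ell}}{(\ell!)^4\,\gamma^s\,s!}\geq e^{-O(\sqrt N\ln N)}B. \tag{36}
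$$

Thus $n^+$ and $n^-$ are joined by $O(N)$ links on which Eq. (36) holds. Equation (34) and the Cauchy-Schwarz inequality give $\Delta\ge e^{-O(\sqrt N\ln N)}B$.

*Upper bound.* Let $P$ be the ground-state probability of the strip $|d|\le2$. Taking $h=\operatorname{sgn}d$ in Eq. (34) gives $\Delta\le O(N)P/(1-P)$.

We bound $P$ by a discrete Agmon estimate [14]. For any positive weight $F$, the identity $\langle F^2\Psi|H-E_0|\Psi\rangle=0$ implies

$$
\sum_n[W(n)-E_0-\Gamma_n]F_n^2C_n^2\le0,\qquad
\Gamma_n=\frac12\sum_{n'}t_{nn'}\left(\frac{F_n}{F_{n'}}+\frac{F_{n'}}{F_n}\right). \tag{37}
$$

Let $n_<$ and $n_>$ be the smaller and larger of $n_2$ and $n_3$. Put $K=N^{2/3}$, $\zeta=N^{-1/3}\ln N$ and $\gamma'=(1-\zeta)\gamma$. For large $N$ we choose

$$
F_n=(\gamma')^{n_<}\sqrt{\frac{n_<!\,s!}{n_>!}}\;X_b,\qquad
\frac{X_b}{X_{b-1}}=q_b=(1-\zeta)\frac{G\max(b,K)^2}{2M}, \tag{38}
$$

with $X_b=1$ at $b=\lceil M\rceil-M$.

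Every link joins two states $m+\mathbf e_i$ and $m+\mathbf e_j$, and has $t=\sqrt{(m_i+1)(m_j+1)}$. Write $F_i=F_{m+\mathbf e_i}$ and $s'=m_2+m_3+1$, and let $q$ be the value of $q_b$ at $m+\mathbf e_1$. By symmetry take $m_2\ge m_3$. Then

$$
\frac{F_1}{F_2}=q\sqrt{\frac{m_2+1}{s'}},\qquad \frac{F_3}{F_2}=\gamma'\sqrt{(m_2+1)(m_3+1)},
$$

except that $F_3=F_2$ when $m_2=m_3$. Hops between sites 2 and 3 thus contribute at most $\gamma'n_2n_3+O(N)$ to $\Gamma_n$. For hops between site 1 and site $j$, using $1/q=O(N^{-1/3})$,

$$
t\,\frac{F_1}{F_j}\le q\,(m_j+1)\sqrt{\frac{m_1+1}{s'}}+O(q\sqrt N),\qquad
t\,\frac{F_j}{F_1}=O\big((n_<+1)K\big).
$$

The coefficients of $q$ sum to $\sqrt{s(n_1+1)}$ for the hops into site 1, and to $(s+2)\sqrt{n_1/(s+1)}$ for the hops out of it. Each sum is at most $M+O(\sqrt N)$. Since $q_{b+1}/q_b=1+O(1/K)$, we obtain

$$
W-E_0-\Gamma_n\ge\zeta\gamma\,n_2n_3+\frac G2\left[b^2-\left(1-\frac\zeta2\right)\max(b,K)^2\right]-O(n_<K+N). \tag{39}
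$$

For large $N$ the right side exceeds one outside the box $|b|,n_<\le K$. If $|b|\ge N/4$, the bracket is at least $\zeta b^2/2\gg NK$. Otherwise $n_>\ge N/8$, so the first term is at least $\gamma n_<K\ln N/8$ and dominates $n_<K$. Then either $|b|\ge K$ and the bracket is at least $\frac12N\ln N$, or $|b|<K<n_<$ and the first term also dominates $K^2$.

Inside the box, the right side is at least $-O(N^2)$ and $\ln F_n=O(K\ln N)$. Equation (37) therefore gives $\sum_nF_n^2C_n^2\le e^{O(K\ln N)}$.

On the strip, $F_n^2\ge N^{-O(1)}(\gamma')^s\,s!\,X_b^2$. Each step of $b$ into negative values multiplies this bound by a factor of order $N^{1/3}$, so it suffices to consider $b\ge0$. With $\ell=\lfloor b\rfloor$ we have $X_b\ge[(1-\zeta)G/2M]^\ell(\ell!)^2$ and $s!\ge\lfloor M\rfloor!\,M^{-\ell}$. Hence

$$
F_n^{-2}\le e^{O(K\ln N)}\left(\frac{\gamma M}e\right)^{-M}\left(\frac{b_0^\ell}{\ell!}\right)^4\le e^{O(K\ln N)}B .
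$$

It follows that $P$, and with it $\Delta$, is at most $e^{O(K\ln N)}B$. This proves Eq. (33).

## VI. Conclusions

At fixed particle number, the dipolar ring is a contact trimer with three different on-site couplings. Their signs and ordering determine the atomic limit completely. The dipolar regime ends near $U_e$, while the Mott regime begins only at a repulsion proportional to $N$.

For $N\gg1$ and $NJ\gg U+U_d$, the condensed fraction is asymptotically at least $3/4$. At fixed couplings this value is reached only for $U<U_d$, with the dipoles perpendicular to a side. At that orientation the ground state and its odd partner are split by at least $2J$ for $U\ge U_d$, whereas the gap closes according to Eq. (33) for $U<U_d$. We have not determined $\rho$ in the crossover $NJ\sim U+U_d$, and we do not claim that the error exponents in Eqs. (27) and (33) are optimal.

The results also cover dipoles tilted by an angle $\alpha$ out of the plane. Because the interaction depends only on $U-V_{ij}$, the tilt amounts to $U_d\to U_d\cos^2\alpha$ and $U\to U-U_d\sin^2\alpha$, provided the latter remains nonnegative.
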